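\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cj{\mathsf{C}}

\DeclareMathOperator{\tr}{tr}

\begin{document}

\baselineskip=17pt

\title[Uniform rigidity of joinings and factors]{Uniform rigidity of joinings and factors of systems of finite order}
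\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An ergodic joining of two compact abelian group rotations is relatively independent over a common factor. This fails for nilsystems, and we show that the failure is bounded in terms of the step alone. In an ergodic system of order $k$, every product of conditional expectations onto factors, of any length, lies within $\cos(\pi/2^k)$ in operator norm of the conditional expectation onto their intersection. The constant is attained for every $k$. It follows that any composition of ergodic joinings starting from a $k$-step pro-nilsystem has a spectral gap over a common factor, with no dependence on the systems involved. The proof uses only the basic properties of the Gowers--Host--Kra seminorms and applies to all countable abelian groups. As an application, we prove a structure theorem for all such groups: every ergodic system of finite order is an inverse limit of locally rigid systems. For the integers, the locally rigid systems of finite order are exactly the nilsystems.
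\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable abelian group. A system $(X,\mu,T)$ is a standard probability space $(X,\cX,\mu)$ with a measure-preserving action $(T^h)_{h\in\Gamma}$. We identify factors with invariant sub-sigma-algebras modulo null sets, and we write $E_{\cA}$ for the conditional expectation onto a factor $\cA$. The factor of invariant sets is denoted by $\cI(X)$. Norms without a subscript are $L^2$-norms or operator norms.

For $f\in L^\infty(\mu)$ and $d\geq 1$, the Gowers--Host--Kra seminorm is given by
\[
\|f\|_{U^d}^{2^d}:=\E_{h_d}\cdots\E_{h_1}\int_X\prod_{\omega\in\{0,1\}^d}\cj^{|\omega|}T^{\omega\cdot h}f\,d\mu .
\]
Here $\cj$ is complex conjugation, and each $\E_{h_i}$ is the limit of averages along a F{\o}lner sequence in $\Gamma$. The Host--Kra factor $\cZ_k(X)$ is the factor for which $E_{\cZ_k(X)}f=0$ is equivalent to $\|f\|_{U^{k+1}}=0$. The system is of order $k$ if $\cZ_k(X)=\cX$.

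These factors govern multiple ergodic averages, by the work of Host and Kra \cite{hk} and Ziegler \cite{ziegler}. For a single transformation they are described by $k$-step nilsystems, that is, translations on $k$-step nilmanifolds, and by their inverse limits, the $k$-step pro-nilsystems.

\begin{theorem}[Host--Kra \cite{hk}]\label{thm:hk}
Let $\Gamma=\Z$ and $k\geq 1$. Up to isomorphism, the ergodic systems of order $k$ are the ergodic $k$-step pro-nilsystems.
\end{theorem}

For general $\Gamma$ this description fails. An ergodic system of order $2$ need not even be an inverse limit of finite-dimensional systems; see \cite{shalom}, and see \cite{btz,cs,jst} for the structure theory in that setting.

Van Den Eeckhaut and Jamneshan \cite{vj} recently proved that an ergodic self-joining of an ergodic nilsystem which is close enough to the diagonal is the graph of an automorphism. They used this to show, without Theorem~\ref{thm:hk}, that factors of ergodic pro-nilsystems are pro-nilsystems. Their rigidity theorem comes from the geometry of the nilmanifold, and the neighbourhood of the diagonal that it provides depends on the nilmanifold.

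It is natural to ask whether there is a global statement behind this local one, valid for all ergodic joinings and independent of dimension. This leads back to Furstenberg's question \cite{furstenberg} of whether correlations between two systems must come from a common factor. In general they need not, as Rudolph \cite{rudolph} showed; see \cite{kousek} for a recent account. For rotations, a common factor explains every ergodic joining completely. Already for $2$-step nilsystems it does not. Our main result determines exactly how large the unexplained correlation can be. Throughout, we write
\[
c_k:=\cos(\pi/2^k).
\]

\begin{theorem}[Uniform rigidity]\label{thm:main}
Let $k\geq 1$, and let $\cA_1,\dots,\cA_n$ be factors of an ergodic system $X$. Then
\begin{equation}\label{eq:main}
\bigl\|E_{\cA_n}\cdots E_{\cA_1}f-E_{\cA_1\cap\dots\cap\cA_n}f\bigr\|\leq c_k\|f\|
\qquad\text{for all } f\in L^2(\cZ_k(X)).
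\end{equation}
For every $k$, the constant is attained by two factors of a $k$-step nilsystem.
\end{theorem}

The constant does not depend on the group, on the system, or on the number of factors. For $n=2$, the theorem says that two factors of an ergodic system of order $k$ meet at an angle of at least $\pi/2^k$. Since $n$ is arbitrary, it also applies to chains of joinings. Recall that the Markov operator of a joining $\lambda$ of $X$ and $Y$ sends $f\in L^2(X)$ to its conditional expectation on $Y$ under $\lambda$.

\begin{theorem}\label{thm:joinings}
Let $X_0,\dots,X_n$ be ergodic systems, with $X_0$ of order $k\geq 1$. For $1\leq j\leq n$, let $M_j\colon L^2(X_{j-1})\to L^2(X_j)$ be the Markov operator of an ergodic joining. Then there is a factor $\cC$ of $X_0$, isomorphic to a factor of every $X_j$, such that $M_n\cdots M_1$ is isometric on $L^2(\cC)$ and has norm at most $c_k$ on $L^2(\cC)^\perp$.

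In particular, suppose that $\cX$ and $\cY$ are factors of an ergodic system and that at least one of them is of order $k$. Then
\begin{equation}\label{eq:common}
\|f-E_{\cX\cap\cY}f\|\leq 2^{k-1}\|f-E_{\cY}f\|\qquad\text{for all } f\in L^2(\cX).
\end{equation}
\end{theorem}

For example, suppose that a function on an arbitrary ergodic system $X$ is $\eps$-close, in some ergodic joining, to a function on a $k$-step nilsystem $Y$. Then it is $2^{k-1}\eps$-close to a function on a common factor of $X$ and $Y$, however large the dimension of $Y$ may be. We record three further consequences.

\begin{corollary}\label{cor:main}
Let $k\geq 1$, and let $\cA_1,\cA_2,\dots$ be factors of an ergodic system $X$.
\begin{enumerate}
\item[(i)] Every $f\in L^2(\cZ_k(X))$ satisfies the Efron--Stein type inequality
\[
\|f-E_{\bigcap_j\cA_j}f\|^2\leq 4^k\sum_j\|f-E_{\cA_j}f\|^2 .
\]
\item[(ii)] Let $\cY$ be a factor of order $k$ such that $E_{\cA_n}f\to f$ for all $f\in L^2(\cY)$. Then there are $n_1<n_2<\cdots$ such that
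\[
\cY=\bigvee_{m}\Bigl(\cY\cap\bigcap_{j\geq m}\cA_{n_j}\Bigr).
\]
\item[(iii)] For every $f\in L^2(\cZ_k(X))$, the sequence $E_{\cA_n}\cdots E_{\cA_1}f$ converges in $L^2$.
\end{enumerate}
\end{corollary}

Part (ii) contains the factor-closure theorem of \cite{vj}. An ergodic pro-nilsystem $X=\varprojlim X_n$ of step $k$ is of order $k$ by the easy direction of Theorem~\ref{thm:hk}. Hence any factor $\cY$ is the inverse limit of the systems $\cY\cap\cX_n$, which are nilsystems by Parry's theorem \cite{parry}. The conclusion of part (iii) fails for general conditional expectations, even if only finitely many sigma-algebras occur; see \cite{lhs}.

Finally, we show that local rigidity is a feature of nilsystems which survives for every acting group. We use the following strong form of the notion.

\begin{definition}\label{def:rigid}
An ergodic system $X$ is \emph{locally rigid} if there are a finite set $\mathcal F\subseteq L^2(X)$ and $\delta>0$ with the following property. Whenever $\cX$ and $\cY$ are factors of an ergodic system, with $\cX$ a copy of $X$, and $\|f-E_{\cY}f\|<\delta$ for all $f\in\mathcal F$, we have $\cX\subseteq\cY$.
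\end{definition}

Applying this to the two coordinates of an ergodic self-joining near the diagonal shows that such a joining is the graph of an automorphism.

\begin{theorem}[Structure theorem]\label{thm:structure}
Let $\Gamma$ be any countable abelian group, and let $X$ be an ergodic system of finite order.
\begin{enumerate}
\item[(i)] $X$ is an inverse limit of locally rigid systems.
\item[(ii)] $X$ has only countably many locally rigid factors. In any presentation of $X$ as an inverse limit, each of them is contained in some stage.
\item[(iii)] If $\Gamma=\Z$, then $X$ is locally rigid if and only if it is isomorphic to a nilsystem.
\end{enumerate}
\end{theorem}

Part (i) should be compared with the inverse limit theorem for nilspaces \cite{acs}, which has a dynamical version for finitely generated groups \cite{cgss}. We do not obtain an algebraic description of the locally rigid systems for general $\Gamma$.

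The closest precedent for Theorem~\ref{thm:main} comes from property (T). Ershov, Jaikin-Zapirain and Kassabov \cite[Theorem~10.9]{ejk} proved an analogue of Corollary~\ref{cor:main}(i) for the fixed spaces of finitely many subgroups of a nilpotent group. Bounds on the angle between two such spaces appear in \cite{ej,ck}. We borrow from \cite{ejk} the idea of inducting on the nilpotency class by passing to Hilbert--Schmidt operators. In our setting there is no nilpotent group to work with, and we need to control products of unbounded length. An inequality such as (i) for a given family does not do this: $n$ lines in the plane at successive angles $\pi/2n$ satisfy it with a bounded constant, while the norm of the product of their projections tends to $1$.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

We induct on $k$, passing from $X$ to $X\times X$ and viewing functions on $X\times X$ as Hilbert--Schmidt operators on $L^2(X)$. Put $W=E_{\cA_n}\cdots E_{\cA_1}$, and suppose that the spectrum of $|W|$ meets an interval $(t,1)$.

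The order of $X$ is used only once. It guarantees that every non-zero vector of $L^2(X)$ is detected by a positive operator whose kernel is measurable with respect to $\cZ_{k-1}(X\times X)$; see Lemma~\ref{lem:kernels}. We compress such an operator to a suitable part of the spectral subspace for $(t,1)$, and obtain a positive operator $F$ of norm one in $L^2(X\times X)$.

To each factor $\cA$ we attach a factor $\widehat{\cA}$ of $X\times X$, for which $E_{\widehat{\cA}}F\geq E_{\cA}FE_{\cA}$ in the order of operators; see Lemma~\ref{lem:doubling}. This inequality can be iterated without loss, which is why $n$ does not appear in the final bound. It shows that $E_{\widehat{\cA}_n}\cdots E_{\widehat{\cA}_1}F$ has correlation at least $t^2$ with a conjugate of $F$.

On the other hand, $F$ is orthogonal to another of its conjugates. This forces at least half of its mass to lie outside the intersection of the factors $\widehat{\cA}_j$. The induction hypothesis applies to that part, and gives $t^2\leq(1+c_{k-1})/2=c_k^2$.

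\section{Dual functions and positive kernels}\label{sec:kernels}

We begin with the standard facts that we need. They can be found in \cite[Sections~3--4]{hk} and \cite[Chapters~8--9]{hk-book} for $\Z$, and in \cite[Appendix~A]{btz} for general $\Gamma$. In this section, systems are not assumed to be ergodic unless we say so.

Let $\mu^{[0]}=\mu$, and let $\mu^{[d+1]}$ be the relatively independent square of $\mu^{[d]}$ over the invariant factor of the diagonal action. Thus $\mu^{[d]}$ is a measure on tuples $(x_\omega)_{\omega\in\{0,1\}^d}$. The dual function of order $d$ of a family $\mathbf f=(f_\omega)_{\omega\neq0}$ of bounded functions is
\[
D_d\mathbf f:=\E_{\mu^{[d]}}\Bigl(\prod_{\omega\neq0}f_\omega(x_\omega)\Bigm|x_0\Bigr).
\]
By the mean ergodic theorem, for every $\psi\in L^2(\mu)$,
\begin{equation}\label{eq:dual}
\int_X\psi\,D_d\mathbf f\,d\mu=\E_{h_d}\cdots\E_{h_1}\int_X\psi\prod_{\omega\neq0}T^{\omega\cdot h}f_\omega\,d\mu .
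\end{equation}
In particular, if all $f_\omega$ are measurable with respect to a factor, then so is $D_d\mathbf f$. The space $L^2(\cZ_k(X))$ is the closed linear span of the dual functions of order $k+1$,\footnote{The factor $\cZ_k(X)$ consists of the sets $B$ for which $1_B(x_0)$ agrees $\mu^{[k+1]}$-almost everywhere with a function of the other coordinates. Dual functions are measurable with respect to it, being ergodic averages under the face transformations that fix $x_0$. If $\psi\in L^2(\cZ_k(X))$ is orthogonal to all dual functions, then $\psi(x_0)$ is orthogonal to every function of the other coordinates, and hence to itself. None of this uses ergodicity.}
and $\cZ_0(X)=\cI(X)$.

\begin{lemma}\label{lem:functorial}
Let $X$ be a system and $k\geq0$.
\begin{enumerate}
\item[(i)] For every factor $\cA$, the operators $E_{\cA}$ and $E_{\cZ_k(X)}$ commute, and $\cA\cap\cZ_k(X)$ is the $k$th Host--Kra factor of $\cA$.
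\item[(ii)] Let $\mu=\int\mu_s\,ds$ be the ergodic decomposition. If $f\in L^2(\cZ_k(X,\mu))$, then $f\in L^2(\cZ_k(X,\mu_s))$ for almost every $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f$ be bounded and orthogonal to $L^2(\cZ_k(X))$, and put $g=E_{\cA}f$. We have $\|g\|_{U^{k+1}}^{2^{k+1}}=\int gD\,d\mu$ for an $\cA$-measurable dual function $D$ of order $k+1$. This equals $\int fD\,d\mu=0$. Hence the self-adjoint operator $E_{\cA}$ preserves $L^2(\cZ_k(X))^\perp$, and the two projections commute. A bounded $\cA$-measurable function is therefore orthogonal to $L^2(\cA\cap\cZ_k(X))$ exactly when its $U^{k+1}$-seminorm vanishes. This gives the second assertion.

(ii) By \eqref{eq:dual} and dominated convergence, $\mu^{[d]}=\int\mu_s^{[d]}\,ds$. Since $s$ is a function of $x_0$, a dual function for $\mu$ is also the corresponding dual function for almost every $\mu_s$. Now approximate $f$ by linear combinations of dual functions, with summable errors.
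\end{proof}

We identify $F\in L^2(\mu\times\mu)$ with the Hilbert--Schmidt operator
\[
(F\psi)(x)=\int_XF(x,y)\psi(y)\,d\mu(y).
\]
Then $\langle F,G\rangle=\tr(G^*F)$, and $\|F\|$ will always mean the Hilbert--Schmidt norm of such a kernel. Juxtaposition denotes composition of operators, and $F\geq0$ means that $F$ is a positive semidefinite operator. If $F,G\geq 0$, then $\langle F,G\rangle\geq0$.

\begin{lemma}[Positive kernels of lower order]\label{lem:kernels}
Let $X$ be an ergodic system of order $k\geq1$. Let $\cM$ be a von Neumann algebra on $L^2(\mu)$ generated by conditional expectations onto factors, and let $e\in\cM$ be a non-zero projection. Then there exists
\[
F\in L^2(\cZ_{k-1}(X\times X))\qquad\text{with}\qquad F\geq0,\quad F=eFe,\quad\|F\|=1 .
\]
\end{lemma}

\begin{proof}
Write $\mathcal H=L^2(\cZ_{k-1}(X\times X))$. For a factor $\cA$ and a kernel $F$, we have
\[
E_{\cA}F=E_{\cA\otimes\cX}(F),\qquad FE_{\cA}=E_{\cX\otimes\cA}(F).
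\]
By Lemma~\ref{lem:functorial}(i), the projection onto $\mathcal H$ commutes with these two operations. It therefore commutes with left and right multiplication by every element of $\cM$. So it suffices to find $R\geq0$ in $\mathcal H$ with $eRe\neq0$, and to normalize $eRe$.

Fix $\psi\neq0$ in the range of $e$. As $X$ is of order $k$, there is a family $\mathbf g$ with $\int\overline\psi\,D_{k+1}\mathbf g\,d\mu\neq0$. For $h\in\Gamma^k$, put
\[
a(h)=\int_X\overline\psi\prod_{\omega\in\{0,1\}^k\setminus\{0\}}T^{\omega\cdot h}g_{(0,\omega)}\,d\mu,
\qquad
b(h)=\int_X\prod_{\omega\in\{0,1\}^k}T^{\omega\cdot h}g_{(1,\omega)}\,d\mu .
\]
Evaluating the innermost average in \eqref{eq:dual} by ergodicity gives
\begin{equation}\label{eq:ab}
\E_{h_k}\cdots\E_{h_1}\,a(h)b(h)=\int_X\overline\psi\,D_{k+1}\mathbf g\,d\mu\neq0 .
\end{equation}
Let $R$ be the dual function of order $k$, in the system $X\times X$, of the functions $g_{(0,\omega)}\otimes\overline{g_{(0,\omega)}}$ with $\omega\neq0$. Then $R\in\mathcal H$. Applying \eqref{eq:dual} in $X\times X$, we get
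\[
\langle R\psi,\psi\rangle=\int_{X\times X}\overline{\psi(x)}\psi(y)R(x,y)\,d\mu(x)\,d\mu(y)=\E_{h_k}\cdots\E_{h_1}|a(h)|^2 .
\]
The same formula holds with any vector in place of $\psi$, so $R\geq0$. Since $b$ is bounded, \eqref{eq:ab} and the Cauchy--Schwarz inequality give $\langle R\psi,\psi\rangle>0$. Thus $eRe\neq0$.
\end{proof}

\section{Doubling of factors}\label{sec:doubling}

The system $X\times X$ is usually not ergodic, and the induction hypothesis will apply only to factors containing its invariant sets. For a factor $\cA$ of $X$, we therefore define
\[
\widehat{\cA}:=(\cA\otimes\cA)\vee\cI(X\times X).
\]

\begin{lemma}\label{lem:doubling}
Let $\cA$ be a factor of an ergodic system $X$.
\begin{enumerate}
\item[(i)] Every operator with kernel in $L^2(\widehat{\cA})$ commutes with $E_{\cA}$.
\item[(ii)] If $F\geq0$ is a Hilbert--Schmidt operator, then $E_{\widehat{\cA}}(F)\geq E_{\cA}FE_{\cA}$.
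\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma$ is abelian and $X$ is ergodic, $L^2(\cI(X\times X))$ is the closed span of the functions $\phi\otimes\overline\phi$, where $\phi$ runs over the eigenfunctions of modulus one. Hence $L^2(\widehat{\cA})$ is the closed span of the kernels
\[
(\phi f)\otimes\overline{(\phi g)},\qquad f,g\in L^2(\cA).
\]

Any two of the spaces $\phi L^2(\cA)$ are equal or orthogonal. Indeed, if $\phi$ and $\phi'$ are eigenfunctions, then $E_{\cA}(\phi\overline{\phi'})$ satisfies the same eigenvalue equation as $\phi\overline{\phi'}$, so it is a scalar multiple of $\phi\overline{\phi'}$. If the scalar is zero, the two spaces are orthogonal. Otherwise $\phi\overline{\phi'}$ is $\cA$-measurable, and they coincide.

Let $Q_0=E_{\cA},Q_1,Q_2,\dots$ be the orthogonal projections onto the distinct spaces of this form. We have shown that $L^2(\widehat{\cA})$ is the orthogonal sum of the spaces $\{F:F=Q_iFQ_i\}$. Consequently,
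\[
E_{\widehat{\cA}}(F)=\sum_iQ_iFQ_i .
\]
Each term commutes with $Q_0$, and each term is positive if $F$ is positive. Both claims follow.
\end{proof}

The next lemma chooses the projection to which Lemma~\ref{lem:kernels} will be applied. As usual, $|W|=(W^*W)^{1/2}$.

\begin{lemma}\label{lem:operators}
Let $P_1,\dots,P_n$ be orthogonal projections on a Hilbert space, let $\cM$ be the von Neumann algebra that they generate, and put $W=P_n\cdots P_1$. Suppose that the spectrum of $|W|$ meets $(t,1)$, where $t>0$. Then there are a projection $e\neq0$ and partial isometries $U,V$, all in $\cM$, such that
\[
U^*Ue=e,\qquad V^*V=e,\qquad eV=0,
\]
and such that every Hilbert--Schmidt operator $F\geq0$ with $F=eFe$ satisfies
\begin{equation}\label{eq:lower}
\langle WFW^*,UFU^*\rangle\geq t^2\|F\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $p\in\cM$ be the spectral projection of $|W|$ for the interval $(t,1)$, so that $p\neq0$. We claim that some projection $q\leq p$ in $\cM$ is not central. Otherwise $p$ is central, and each $P_jp$ is a projection below $p$, which is then central as well. It follows that $Wp$ is a projection, and hence so is $|W|p$. This is impossible, since $|W|$ has neither $0$ nor $1$ as an eigenvalue on the range of $p$.

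As $q$ is not central, $(1-q)P_jq\neq0$ for some $j$. Let $V$ be the partial isometry in the polar decomposition of this operator, and put $e=V^*V$. Then $0\neq e\leq q$ and $VV^*\leq1-q$, so $eV=0$.

Let $W=U|W|$ be the polar decomposition. Then $U^*U\geq p\geq e$. Put $B=|W|p$, so that $B\geq tp$. If $F=eFe\geq0$, then
\[
\langle WFW^*,UFU^*\rangle=\tr(B\,FBF)\geq t\tr(FBF)\geq t^2\tr(F^2),
\]
where we used that $FBF$ and $F^2$ are positive and supported on the range of $p$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first explain where the constant comes from. In an ergodic system of order $1$, every conditional expectation onto a factor is diagonal in a basis of eigenfunctions. These operators commute, in agreement with $c_1=0$. In higher step, the extremal examples come from dihedral groups.

\begin{example}\label{ex:dihedral}
Let $a$ and $b$ be the reflections of the plane in two lines meeting at the angle $\pi/2^k$. They generate the dihedral group $D$ of order $2^{k+1}$, which is nilpotent of class $k$. Thus $D=N/\Lambda$, where $N$ is the free $k$-step nilpotent group on two generators and $\Lambda$ is a normal subgroup of finite index.

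Embed $N$ as a lattice in its real Mal'cev completion $G$, and put $X=G/\Lambda$. Choose $\tau\in G$ which acts ergodically on the torus $G/[G,G]\Lambda$. Translation by $\tau$ then makes $X$ an ergodic $k$-step nilsystem, and so a system of order $k$; see \cite[Chapters~11--12]{hk-book}.

The group $D$ acts freely on $X$ from the right, by automorphisms of this system. Let $\cA$ and $\cB$ be the factors of sets fixed by $a$ and by $b$. Then $E_{\cA}=(1+a)/2$ and $E_{\cB}=(1+b)/2$. As the action is free, $L^2(X)$ contains the regular representation of $D$. It therefore contains the complexified plane, in which $D$ fixes no non-zero vector. On this subspace $E_{\cA\cap\cB}=0$, while $E_{\cB}E_{\cA}$ has norm $\cos(\pi/2^k)$.
\end{example}

Taking the product of these systems over all $k$, with rationally independent frequencies, we obtain an ergodic distal system with two factors for which there is no gap. So distality is not enough for Theorem~\ref{thm:main}.

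\begin{proof}[Proof of Theorem \ref{thm:main}]
Sharpness was shown in Example~\ref{ex:dihedral}. We prove the following statement by induction on $k\geq1$:
\begin{quote}
The inequality \eqref{eq:main} holds in every system $X$, ergodic or not, provided that each $\cA_j$ contains $\cI(X)$.
\end{quote}

Put $P_j=E_{\cA_j}$, $W=P_n\cdots P_1$ and $S=W^*W$, and let $P$ be the conditional expectation onto $\bigcap_j\cA_j$. These operators preserve $L^2(\cZ_k(X))$ by Lemma~\ref{lem:functorial}(i). We have $WP=PW=P$. Moreover, $\|Wf\|=\|f\|$ holds only if every $P_j$ fixes $f$, so $P$ is the projection onto the kernel of $1-S$. Hence \eqref{eq:main} is equivalent to the spectrum of $S$ on $L^2(\cZ_k(X))$ being contained in $[0,c_k^2]\cup\{1\}$. This in turn is equivalent to
\begin{equation}\label{eq:quadratic}
\bigl\langle(1-S)(c_k^2-S)f,f\bigr\rangle\geq0\qquad\text{for all } f\in L^2(\cZ_k(X)).
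\end{equation}

Since $\cA_j$ contains $\cI(X)$, the conditional expectation $P_j$ can be computed separately on each ergodic component. The left-hand side of \eqref{eq:quadratic} is thus the integral of the same expression over the components. By Lemma~\ref{lem:functorial}(ii), we may assume that $X$ is ergodic. By Lemma~\ref{lem:functorial}(i), we may then replace $X$ by $\cZ_k(X)$ and $\cA_j$ by $\cA_j\cap\cZ_k(X)$. So let $X$ be ergodic of order $k$.

Suppose that the statement fails. Then the spectrum of $|W|$ meets $(t,1)$ for some $t>c_k$. Let $\cM,e,U,V$ be as in Lemma~\ref{lem:operators}, and let $F$ be given by Lemma~\ref{lem:kernels}. On $L^2(\mu\times\mu)$, define
\[
\Phi:=E_{\widehat{\cA}_n}\cdots E_{\widehat{\cA}_1},\qquad
\Pi:=E_{\widehat{\cA}_1\cap\dots\cap\widehat{\cA}_n},
\]
and put
\[
G:=UFU^*,\qquad F':=VFV^*,\qquad m:=\|\Pi F\|^2 .
\]
Both $G$ and $F'$ are positive and have norm one.

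We claim that
\begin{equation}\label{eq:half}
\Pi G=\Pi F'=\Pi F\qquad\text{and}\qquad m\leq\tfrac12 .
\end{equation}
By Lemma~\ref{lem:doubling}(i), an operator $R$ in the range of $\Pi$ commutes with each $P_j$. Hence $R$ and $R^*$ commute with $\cM$, and
\[
\langle UFU^*,R\rangle=\tr(U^*R^*UF)=\tr(R^*U^*UF)=\langle F,R\rangle .
\]
The same holds with $V$ in place of $U$, which proves the first part of \eqref{eq:half}. Since $eV=0$, the kernels $F$ and $F'$ are orthogonal. Therefore
\[
m=\Bigl\|\Pi\,\frac{F+F'}{2}\Bigr\|^2\leq\Bigl\|\frac{F+F'}{2}\Bigr\|^2=\frac12 .
\]

If $k=1$, then $F\in L^2(\cI(X\times X))$. In that case $\Pi F=F$ and $m=1$, contradicting \eqref{eq:half}. This proves the base case.

Now let $k\geq2$. Applying Lemma~\ref{lem:doubling}(ii) $n$ times gives $\Phi F\geq WFW^*$. Since $G\geq0$, it follows from \eqref{eq:lower} that
\begin{equation}\label{eq:t2}
\langle\Phi F,G\rangle\geq\langle WFW^*,G\rangle\geq t^2 .
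\end{equation}

For an upper bound, note that each $\widehat{\cA}_j$ contains $\cI(X\times X)$. Also, $F-\Pi F$ lies in $L^2(\cZ_{k-1}(X\times X))$ by Lemma~\ref{lem:functorial}(i). The induction hypothesis for $X\times X$ yields
\[
\|\Phi(F-\Pi F)\|\leq c_{k-1}\|F-\Pi F\|=c_{k-1}\sqrt{1-m}.
\]
Using $\Phi\Pi=\Pi\Phi=\Pi$ and \eqref{eq:half}, we obtain
\begin{align*}
\langle\Phi F,G\rangle
&=\langle\Pi F,\Pi G\rangle+\langle\Phi(F-\Pi F),G-\Pi G\rangle\\
&\leq m+c_{k-1}(1-m)\\
&\leq\frac{1+c_{k-1}}{2}=c_k^2 .
\end{align*}
Together with \eqref{eq:t2}, this contradicts $t>c_k$, and the induction is complete.
\end{proof}

\section{Proofs of Theorem \ref{thm:joinings} and Corollary \ref{cor:main}}\label{sec:joinings}

The ergodicity of the joinings in Theorem~\ref{thm:joinings} cannot be dropped, as convex combinations of the diagonal and product joinings show. A composition of ergodic joinings need not be ergodic. It can, however, always be computed inside an ergodic system.

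\begin{proof}[Proof of Theorem \ref{thm:joinings}]
Let $\lambda_j$ be the joining with Markov operator $M_j$. Successive relatively independent products give an invariant measure on $X_0\times\dots\times X_n$ whose marginal on $X_{j-1}\times X_j$ is $\lambda_j$. Since the $\lambda_j$ are ergodic, almost every ergodic component has these same marginals. Fix such a component, and regard $\cX_0,\dots,\cX_n$ as its factors.

By Lemma~\ref{lem:functorial}(i), $\cX_0$ is contained in the $k$th Host--Kra factor of this system. For $f\in L^2(\cX_0)$,
\[
M_n\cdots M_1f=E_{\cX_n}\cdots E_{\cX_1}E_{\cX_0}f .
\]
The first assertion follows from Theorem~\ref{thm:main}, with $\cC=\bigcap_j\cX_j$.

For the second, suppose that $\cX$ is of order $k$. Applying Theorem~\ref{thm:main} to functions in $L^2(\cX)$ gives $\|E_{\cY}E_{\cX}-E_{\cX\cap\cY}\|\leq c_k$. If instead $\cY$ is of order $k$, the same bound follows by taking adjoints. For $f\in L^2(\cX)$ and $g=f-E_{\cX\cap\cY}f$, we then have
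\[
\|f-E_{\cY}f\|^2=\|g\|^2-\|E_{\cY}g\|^2\geq\sin^2(\pi/2^k)\|g\|^2 .
\]
As $\sin(\pi/2^k)\geq2^{1-k}$, this proves \eqref{eq:common}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Write $P_j=E_{\cA_j}$, $f_0=f$ and $f_j=P_jf_{j-1}$.

(i) The following computation is a form of the quantum union bound \cite{gao}. By the reverse martingale theorem, it suffices to consider finitely many factors $\cA_1,\dots,\cA_n$. We may assume that $\|f\|=1$ and that $f$ is orthogonal to $L^2(\bigcap_j\cA_j)$. Then $s:=\|f_n\|\leq c_k$ by Theorem~\ref{thm:main}, and $\sum_j\|f_{j-1}-f_j\|^2=1-s^2$. Since $f_{j-1}-f_j$ lies in the range of $1-P_j$,
\[
1-s\leq|\langle f,f-f_n\rangle|
=\Bigl|\sum_j\langle f-P_jf,f_{j-1}-f_j\rangle\Bigr|
\leq\Bigl(\sum_j\|f-P_jf\|^2\Bigr)^{1/2}\sqrt{1-s^2}.
\]
Hence
\[
\sum_j\|f-P_jf\|^2\geq\frac{1-s}{1+s}\geq\frac{1-c_k}{1+c_k}=\tan^2\frac{\pi}{2^{k+1}}\geq4^{-k}.
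\]

(ii) Let $(g_i)$ be dense in $L^2(\cY)$. Choose $n_1<n_2<\cdots$ such that $\|g_i-P_{n_j}g_i\|\leq2^{-j}$ for all $i\leq j$. The factors $\cB_m=\cY\cap\bigcap_{j\geq m}\cA_{n_j}$ increase with $m$. By (i), for $m\geq i$,
\[
\|g_i-E_{\cB_m}g_i\|^2\leq4^k\sum_{j\geq m}4^{-j}.
\]
This tends to zero as $m\to\infty$, so the $\cB_m$ generate $\cY$.

(iii) Let $m<n$, and let $g$ be the component of $f_m$ orthogonal to $L^2(\cA_{m+1}\cap\dots\cap\cA_n)$. With $W=P_n\cdots P_{m+1}$, we have $f_m-f_n=g-Wg$. By Theorem~\ref{thm:main},
\[
\|f_m\|^2-\|f_n\|^2=\|g\|^2-\|Wg\|^2\geq(1-c_k^2)\|g\|^2\geq\frac{1-c_k^2}{4}\,\|f_m-f_n\|^2 .
\]
The sequence $\|f_n\|$ is non-increasing, so $(f_n)$ is a Cauchy sequence.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

Uniform rigidity turns local rigidity, which concerns joinings with all ergodic systems, into a condition on the factors of a single system.

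\begin{proposition}\label{prop:criterion}
An ergodic system $X$ of order $k\geq1$ is locally rigid if and only if it is not generated by an increasing sequence of proper factors.
\end{proposition}

\begin{proof}
If $X$ is locally rigid and $\cA_n$ increases to $\cX$, then $\cA_n=\cX$ for large $n$, by the martingale theorem.

Conversely, suppose that $X$ is not locally rigid, and let $(g_i)$ be dense in $L^2(X)$. For each $n$, there is an ergodic extension of $X$ with a factor $\cY_n\not\supseteq\cX$ such that $\|g_i-E_{\cY_n}g_i\|<1/n$ for all $i\leq n$. Then $\cA_n=\cX\cap\cY_n$ is a proper factor of $X$. By \eqref{eq:common},
\[
\|g_i-E_{\cA_n}g_i\|\leq2^{k-1}/n\qquad\text{for } i\leq n .
\]
Corollary~\ref{cor:main}(ii) shows that $X$ is generated by an increasing sequence of factors of the form $\bigcap_{j\geq m}\cA_{n_j}$, each of which is proper.
\end{proof}

To construct locally rigid factors, we use one more standard result; see \cite[Section~6]{hk}, and \cite{btz} or \cite[Section~1.1]{jst} for general $\Gamma$. An ergodic system $X$ of order $k\geq1$ is a skew product $Z\times_\rho K$, where $Z$ is the factor $\cZ_{k-1}(X)$, the group $K$ is compact abelian, and the cocycle $\rho$ is of type $k$. The last condition means that $\sum_\omega(-1)^{|\omega|}\rho_h(z_\omega)$ is a coboundary for the diagonal action on the $k$-dimensional cubes of $Z$.

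Let $\chi$ be a character of $K$, and define $u\colon X\to\mathbb C$ by $u(z,g)=\chi(g)$. By the type condition, $\prod_{\omega\in\{0,1\}^k}\cj^{|\omega|}u(x_\omega)$ is the product of an invariant function and a function of the $z_\omega$, both of modulus one. An invariant function takes the same value on the two halves of a $\mu^{[k+1]}$-typical cube. Therefore
\[
\Delta u:=\prod_{\omega\in\{0,1\}^{k+1}}\cj^{|\omega|}u(x_\omega)
\]
agrees $\mu^{[k+1]}$-almost everywhere with a function of the $z_\omega$.

The next lemma replaces $u$ by a nearby function which can be recovered exactly from any good approximation. It is in the spirit of the rigidity of small cocycles in nilspace theory \cite{acs}.

\begin{lemma}\label{lem:recover}
Let $X$ and $u$ be as above. Put $N=2^{k+1}-1$, and let $\eps>0$ be such that $\eta:=(5N+1)\eps\leq1/(12N)$. Let $\cC$ be a factor of $X$, and suppose that there is a $\cC^{\otimes2^{k+1}}$-measurable function $b$ with
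\[
|b|\leq1,\qquad\|b-\Delta u\|_{L^2(\mu^{[k+1]})}\leq\eps .
\]
Then there is a bounded function $v_*$ with $\|v_*-u\|\leq4\eps$ which is measurable with respect to every factor $\cA\supseteq\cC$ satisfying $\|v_*-E_{\cA}v_*\|\leq\eps$.
\end{lemma}

\begin{proof}
Consider the set
\[
\Omega:=\{v:\ |v|\leq1,\ \|v-u\|\leq5\eps\},
\]
which is complete in the $L^2$-metric. Let $r$ be the radial retraction of $\mathbb C$ onto the closed unit disc. It is $1$-Lipschitz and commutes with rotations. For $v\in\Omega$, define
\[
Lv:=\E_{\mu^{[k+1]}}\Bigl(b\prod_{\omega\neq0}\cj^{|\omega|+1}v(x_\omega)\Bigm|x_0\Bigr),
\qquad
\Psi(v):=r\Bigl(\frac{Lv}{\langle Lv,u\rangle}\Bigr).
\]
We will show that $\Psi$ is a well-defined contraction of $\Omega$.

Write $v=uw$, and put $a=b\,\overline{\Delta u}$. Then $|a|\leq1$, $\|a-1\|\leq\eps$, and
\[
\overline u\,Lv=\E_{\mu^{[k+1]}}\Bigl(a\prod_{\omega\neq0}\cj^{|\omega|+1}w(x_\omega)\Bigm|x_0\Bigr)=:m(w)+\ell(w),
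\]
where $m(w)=\langle Lv,u\rangle$ is a constant and $\ell(w)$ has mean zero. The product inside the conditional expectation is within $\eta$ of $1$ in $L^2$. Hence $|m(w)|\geq1/2$ and $\|\ell(w)\|\leq\eta$, and
\[
\Psi(v)=u\cdot r\Bigl(1+\frac{\ell(w)}{m(w)}\Bigr).
\]

Let $v'=uw'$ be another element of $\Omega$. By telescoping, $\overline u(Lv-Lv')$ is a sum of $N$ terms
\[
\E_{\mu^{[k+1]}}\bigl(g(x_\omega)\,\Xi\bigm|x_0\bigr),
\]
where $\omega\neq0$, the function $g$ is $w-w'$ or its conjugate, $|\Xi|\leq1$, and $\|\Xi-1\|\leq\eta$. Since $X$ is ergodic, $x_0$ and $x_\omega$ are independent. Thus $\E(g(x_\omega)\mid x_0)$ is constant, and the conditional Cauchy--Schwarz inequality gives
\[
\bigl|\E\bigl(g(x_\omega)(\Xi-1)\bigm|x_0\bigr)\bigr|^2\leq\|g\|^2\,\E\bigl(|\Xi-1|^2\bigm|x_0\bigr).
\]
Each term is therefore within $\eta\|w-w'\|$ of a constant, and its mean has modulus at most $\|w-w'\|$. It follows that
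\[
\|\ell(w)-\ell(w')\|\leq N\eta\|w-w'\|,\qquad|m(w)-m(w')|\leq N\|w-w'\| .
\]
Consequently,
\[
\|\Psi(v)-\Psi(v')\|\leq2\|\ell(w)-\ell(w')\|+4\eta\,|m(w)-m(w')|\leq6N\eta\|v-v'\|\leq\tfrac12\|v-v'\| .
\]
Moreover, $\|\Psi(u)-u\|\leq2\|\ell(1)\|\leq2\eps$. So $\Psi$ maps $\Omega$ to itself, and its unique fixed point $v_*$ satisfies $\|v_*-u\|\leq4\eps$.

Now let $\cA\supseteq\cC$ be a factor. If $v\in\Omega$ is $\cA$-measurable, then so is $Lv$. To see this, approximate $b$ in $L^2$ by finite sums of tensor products of bounded $\cC$-measurable functions. Each tensor product contributes a $\cC$-measurable function times an $\cA$-measurable dual function. Hence $\Psi(v)$ is $\cA$-measurable as well.

If $\|v_*-E_{\cA}v_*\|\leq\eps$, then $E_{\cA}v_*\in\Omega$. Its iterates under $\Psi$ are $\cA$-measurable and converge to $v_*$, so $v_*$ is $\cA$-measurable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
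We start with (ii). Its second assertion follows from Definition~\ref{def:rigid} and the martingale theorem. For the first, fix a countable dense subset of $L^2(X)$. Let $\cC$ be a locally rigid factor, with data $\mathcal F$ and $\delta$, where we may take $\delta$ rational. For each $f\in\mathcal F$, choose $g_f$ in the dense set with $\|f-g_f\|<\delta/2$. Then $\cC$ is the smallest factor $\cA$ such that $\|g_f-E_{\cA}g_f\|<\delta/2$ for all $f\in\mathcal F$. So $\cC$ is determined by data ranging over a countable set.

Next we prove (i). By Definition~\ref{def:rigid}, the join of two locally rigid factors is locally rigid. In view of (ii), it suffices to show that the locally rigid factors generate $X$. We induct on the order $k$. An ergodic system of order $0$ is trivial, and hence locally rigid.

Let $k\geq1$, and write $X=Z\times_\rho K$ as above. By induction, $Z$ is generated by an increasing sequence of locally rigid factors. Fix a character of $K$, let $u$ be the associated function, and let $\eps>0$ be small. As $\Delta u$ is a function of the $z_\omega$, the martingale theorem provides a locally rigid factor $\cC$ of $Z$ for which
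\[
b:=\E_{\mu^{[k+1]}}\bigl(\Delta u\bigm|\cC^{\otimes2^{k+1}}\bigr)
\]
satisfies the hypothesis of Lemma~\ref{lem:recover}. Let $v_*$ be the resulting function, and let $\cB$ be the factor generated by $\cC$ and $v_*$.

We claim that $\cB$ is locally rigid. Suppose that factors $\cB_n$ increase to $\cB$. For large $n$, we have $\cC\subseteq\cB_n$ by local rigidity of $\cC$, and also $\|v_*-E_{\cB_n}v_*\|\leq\eps$. By Lemma~\ref{lem:recover}, $v_*$ is then $\cB_n$-measurable, so $\cB_n=\cB$. The claim follows from Proposition~\ref{prop:criterion}.

Since $\|v_*-u\|\leq4\eps$ and $\eps$ is arbitrarily small, $u$ is measurable with respect to the join of all locally rigid factors. This join also contains $Z$. As $Z$ and the functions $u$ generate $X$, part (i) follows.

Finally, let $\Gamma=\Z$. If $X$ is locally rigid, then by (ii) it coincides with one of the nilsystems in the inverse limit given by Theorem~\ref{thm:hk}. Conversely, let $X$ be an ergodic $k$-step nilsystem. It has a tower of factors
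\[
\{\emptyset,X\}=\cY_0\subseteq\cY_1\subseteq\dots\subseteq\cY_k=\cX,
\]
in which $\cY_j$ is an extension of $\cY_{j-1}$ by a compact abelian Lie group $K_j$; see \cite[Chapter~11]{hk-book}. Suppose that factors $\cA_n$ increase to $\cX$. We show by induction on $j$ that $\cY_j\subseteq\cA_n$ for large $n$.

By Corollary~\ref{cor:main}(ii), the factors $\cY_j\cap\cA_n$ increase to $\cY_j$. For large $n$ they contain $\cY_{j-1}$. An intermediate factor of an ergodic compact abelian group extension is the quotient by a closed subgroup; see \cite[Chapter~5]{hk-book}. We thus obtain a decreasing sequence of closed subgroups of $K_j$, which stabilizes because $K_j$ is a compact Lie group. Hence $\cY_j\subseteq\cA_n$ for large $n$. Taking $j=k$ and applying Proposition~\ref{prop:criterion}, we conclude that $X$ is locally rigid.
\end{proof}

\end{document}
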